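\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\calL}{\mathcal L}
\newcommand{\calH}{\mathcal H}
\newcommand{\calR}{\mathcal R}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\one}{\mathbf 1}
\newcommand{\nn}{|\!|\!|}

\begin{document}

\title[Stochastic evolution equations in UMD spaces]
{A short proof of well-posedness for stochastic evolution equations in UMD spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of van Neerven, Veraar and Weis on
existence, uniqueness and H\"older regularity for semilinear parabolic
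stochastic evolution equations in UMD Banach spaces, for the full range of
exponents. Integration by parts reduces the convolution estimates to bounds
for increments of indefinite integrals. The main bound follows, after a change
of time, from the H\"older continuity of scalar Brownian motion. The proof uses
no $R$- or $\g$-boundedness, no Besov embedding into spaces of $\g$-radonifying
operators, and no factorization formula.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

The subject of this note is the problem
\begin{equation}\label{SCP}\tag{SCP}
\left\{\begin{aligned}
dU(t)&=(AU(t)+F(t,U(t)))\,dt+B(t,U(t))\,dW_H(t),\qquad t\in[0,T],\\
U(0)&=u_0,
\end{aligned}\right.
\end{equation}
in a UMD Banach space $E$. The operator $A$ generates an analytic
$C_0$-semigroup $S$, with fractional domain spaces $E_\eta$, and $W_H$ is a
cylindrical Brownian motion on a separable Hilbert space $H$. We look for mild
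solutions, that is, for solutions of
\begin{equation}\label{mild}
U(t)=S(t)u_0+S*F(\cdot,U)(t)+S\diamond B(\cdot,U)(t),
\end{equation}
where
\[
S*f(t)=\int_0^tS(t-s)f(s)\,ds,\qquad
S\diamond\Phi(t)=\int_0^tS(t-s)\Phi(s)\,dW_H(s).
\]

Stochastic integrals in a UMD space $X$ are controlled by the $\g$-radonifying
norm $\|\cdot\|_{\g(X)}$ of the integrand on $(0,T)$. For $0<\alpha<\frac12$
and $0<t\le T$ put
\[
w_t(s):=(t-s)^{-\alpha}\one_{(0,t)}(s).
\]
Van Neerven, Veraar and Weis \cite{NVW08} solved \eqref{mild} in the space
$V^p_{\alpha,\infty}$ of continuous adapted $E_\eta$-valued processes with
finite norm
\[
\|\phi\|_{L^p(\Om;C([0,T];E_\eta))}
+\sup_{0<t\le T}\|w_t\phi\|_{L^p(\Om;\g(E_\eta))}.
\]
Most of the work lies in estimating the second term when $\phi$ is a
convolution.

Our approach is to remove the semigroup from this estimate first. Suppose for
the moment that $S$ is exponentially stable. Let $M=\int_0^\cdot\Phi\,dW_H$,
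with $M=0$ at negative times, and let $\Delta_uM=M-M(\cdot-u)$. Integration by
parts gives
\begin{equation}\label{parts}
S\diamond\Phi=-\int_0^\infty AS(u)\,\Delta_uM\,du .
\end{equation}
For each $u$, the factor $AS(u)$ is one bounded operator from $E$ to $E_\eta$.
It can be taken out of a $\g$-norm at the cost of its operator norm. What
remains to be proved is
\begin{equation}\label{key}
\|w_t\Delta_uM\|_{L^p(\Om;\g(E))}\le Cu^\alpha\|w_t\Phi\|_{L^p(\Om;\g(E))}.
\end{equation}
To do so we write the integral operator with kernel $w_t\Delta_uM$ as a product
\[
L^2(0,T)\xrightarrow{\ P\ }L^2(0,\ell)\xrightarrow{\ J\ }C^\alpha[0,\ell]
\xrightarrow{\ Q\ }L^p(\Om;E).
\]
Here $P$ is a contractive change of time, and $Q$ is a stochastic integral
whose norm is bounded by the right-hand side of \eqref{key}. The operator $J$
is indefinite integration, which is $\g$-radonifying because Brownian paths are
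H\"older continuous. The ideal property now gives \eqref{key}.

In this way we obtain \cite[Theorem 1.1]{NVW08}, which reads as follows. The
conditions on $B$ are defined in Section \ref{sec:lip}.

\begin{theorem}\label{thm:main}
Let $A$ generate an analytic $C_0$-semigroup on a UMD space $E$, and let
$\eta\ge0$ and $2<p<\infty$ be such that $\eta+\frac1p<\frac12$. Let
$F:[0,T]\times E_\eta\to E$ and $B:[0,T]\times E_\eta\to\calL(H,E)$ be
measurable in time. Suppose that, uniformly in time, $F$ is Lipschitz, $B$ is
$L^2_\g$-Lipschitz, and both have linear growth. Let
$u_0\in L^p(\Om,\F_0;E_\eta)$.
\begin{enumerate}
\item {\rm(Existence and uniqueness)} If $\eta+\frac1p<\alpha<\frac12$, then
\eqref{SCP} has exactly one mild solution $U$ in $V^p_{\alpha,\infty}$.
\item {\rm(H\"older regularity)} If $\lambda\ge0$, $\delta\ge\eta$ and
$\lambda+\delta<\frac12$, then almost all paths of $U-S(\cdot)u_0$ lie in
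$C^\lambda([0,T];E_\delta)$.
\end{enumerate}
\end{theorem}

We prove the theorem in its general form, with random coefficients taking
values in extrapolation spaces and with initial values that are merely
measurable. Theorems \ref{thm:exist} and \ref{thm:reg} below contain
\cite[Theorems 6.2, 6.3, 7.1 and 7.3]{NVW08}. We do not revisit the locally
Lipschitz case or the applications treated in that paper.

For Hilbert spaces the theory is presented in \cite{DPZ}, and for spaces of
martingale type $2$ the result is due to Brze\'zniak \cite{Brz}. The proof in
\cite{NVW08} treats the drift by a multiplier lemma and an embedding theorem
for Besov spaces. For the noise it uses the factorization method \cite{DKZ},
the $\g$-multiplier theorem of Kalton and Weis \cite{KalW}, an additional
decoupling step, a Stein inequality based on property $(\Delta)$, an
$R$-boundedness theorem of Kaiser and Weis \cite{KaiW}, and a separate result
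on measurable versions.

The closest later treatments known to us are those of Cox and van Neerven
\cite{CN} and of Cox and Hausenblas \cite{CH}. The first reworks the
convolution estimates and proves a variant of the existence theorem. Its tools
still include the Besov embedding and the theorems of Kalton--Weis and
Kaiser--Weis. The second replaces factorization by differentiation of the
kernel and Kolmogorov's criterion, again with the $\g$-multiplier theorem.
Inequality \eqref{key} could also be derived from a lemma of \cite{CN} that is
restated in \cite[Section 2]{CH}. Formula \eqref{parts} is the autonomous case
of the pathwise mild solution of Pronk and Veraar \cite{PV}.

The contribution of this note is to use \eqref{parts} for the weighted
$\g$-norms and to prove the resulting increment bounds directly. None of the
tools listed for \cite{NVW08} is then needed. Besides basic facts on analytic
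semigroups and $\g$-norms, we quote only the stochastic integral of
\cite{NVW07}, which is needed to state the problem, and the
Garsia--Rodemich--Rumsey inequality. The UMD property enters through the
stochastic integral alone.

Section \ref{sec:prelim} recalls these facts. Sections \ref{sec:det} and
\ref{sec:stoch} estimate the two convolutions, and Section \ref{sec:lip}
records the Lipschitz condition. Section \ref{sec:see} solves \eqref{SCP} by
one contraction on the whole of $[0,T]$.

\medskip
Scalars are real. The probability space is complete, $\F_0$ contains its null
sets, and $W_H$ is a cylindrical Brownian motion with respect to $(\F_t)$.
Always $0<\alpha<\frac12$, $2<p<\infty$ and $\eta,\theta,\delta,\lambda\ge0$.
The constants $C$ and $\e>0$ may depend on $T$, the spaces, $A$, the exponents,
and the bounds in the hypotheses. They do not depend on $t$, on $u$, on the
functions being estimated, or on the parameter $\kappa$ of Section
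\ref{sec:det}. We write $[x]_\beta$ for the $\beta$-H\"older seminorm, and
$C^0$ means $C$.

\section{Preliminaries}\label{sec:prelim}

\paragraph{\bf $\g$-Radonifying operators}
Let $\calH$ be a separable Hilbert space with orthonormal basis $(h_n)$, let
$X$ be a Banach space, and let $(\g_n)$ be independent standard Gaussian
variables. The Banach space $\g(\calH,X)$ consists of those
$R\in\calL(\calH,X)$ for which $\sum_n\g_nRh_n$ converges in mean square. Its
norm is $(\E\|\sum_n\g_nRh_n\|^2)^{1/2}$. Neither depends on the basis, and the
finite rank operators are dense.

A function $\Phi:(0,T)\to\calL(H,X)$ is called \emph{measurable} if $\Phi h$ is
strongly measurable for every $h\in H$. Measurability and adaptedness of
processes are understood in the same way. We write $\Phi\in\g(X)$ if there is an
$R\in\g(L^2(0,T;H),X)$ with $R^*x^*=\Phi(\cdot)^*x^*$ for all $x^*\in X^*$, and
$\|\Phi\|_{\g(X)}$ is then the norm of $R$. For $X$-valued functions we take
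$H=\R$. The same definitions apply to other measures on $(0,T)$.

We need four standard facts; see \cite{Nee} and \cite[Section 2]{NVW07}.

\begin{enumerate}
\item[(G1)] \emph{Ideal property.} For bounded operators $P$ and $Q$ one has
$\|QRP\|_\g\le\|Q\|\,\|R\|_\g\,\|P\|$. In particular, for scalar
$g\in L^\infty(0,T)$ and $Q\in\calL(X,Y)$,
\[
\|g\,Q\Phi\|_{\g(Y)}\le\|g\|_\infty\|Q\|\,\|\Phi\|_{\g(X)}.
\]
By finite rank approximation, $r\mapsto\one_{(0,r)}\Phi$ is continuous in
$\g(X)$.

\item[(G2)] \emph{Type.} The space $X$ has type $\tau\in[1,2]$ if
$(\E\|\sum\g_kx_k\|^2)^{1/2}\le C(\sum\|x_k\|^\tau)^{1/\tau}$ for all finite
sequences in $X$. For orthogonal $g_k\in L^2(0,T)$ this says that
\[
\Big\|\sum_kg_k\otimes x_k\Big\|_{\g(X)}
\le C\Big(\sum_k\|g_k\|_2^\tau\|x_k\|^\tau\Big)^{1/\tau}.
\]
For $\tau=1$ this is the triangle inequality, since
$\|g\otimes x\|_{\g(X)}=\|g\|_2\|x\|$.

\item[(G3)] \emph{Fubini isomorphism.} The map $R\mapsto(h\mapsto R(\cdot)h)$
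identifies $L^p(\Om;\g(\calH,X))$ with $\g(\calH,L^p(\Om;X))$, with equivalent
norms. This is Fubini's theorem combined with the Kahane--Khintchine
inequality.

\item[(G4)] \emph{Minkowski's inequality.} Let $\Psi_u(s)$ be jointly
measurable, and let $\Psi(s)=\int\Psi_u(s)\,du$ converge absolutely for almost
every $s$. If $\int\|\Psi_u\|_{\g(X)}\,du$ is finite, then
$\Psi=\int\Psi_u\,du$ as a Bochner integral in $\g(X)$. Hence
$\|\Psi\|_{\g(X)}\le\int\|\Psi_u\|_{\g(X)}\,du$. The same holds for processes,
with $L^p(\Om;\g(X))$ in place of $\g(X)$.
\end{enumerate}

In (G4) one may take $X$ separable. The functionals
$R\mapsto\langle Rg,x^*\rangle$ separate points, so Pettis's theorem gives
strong measurability in $\g(X)$, and the scalar Fubini theorem identifies the
integral. For the same reason, the $\g(X)$-valued maps below are measurable in
their parameters.

\medskip
\paragraph{\bf H\"older continuity}
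The first lemma expresses the H\"older continuity of Brownian motion. We
include the classical argument of L\'evy and Ciesielski; see \cite{Cie}.

\begin{lemma}\label{lem:J}
For $\ell>0$, the operator $Jh(r)=\int_0^rh(s)\,ds$ belongs to
$\g(L^2(0,\ell),C^\alpha[0,\ell])$.
\end{lemma}

\begin{proof}
By scaling let $\ell=1$, and use the Haar basis. The $2^j$ Haar functions
$h_{jk}$ of level $j$ are mapped to tent functions on non-overlapping
intervals, with slopes $\pm2^{j/2}$ and height $2^{-j/2-1}$. Hence every
partial sum over $k$ satisfies
\[
\Big\|\sum_k\g_{jk}Jh_{jk}\Big\|_{C^\alpha}
\le C2^{-j(\frac12-\alpha)}\max_k|\g_{jk}|.
\]
Since $\E\max_k|\g_{jk}|^2\le C(j+1)$, the $L^2$-norms of the right-hand sides
are summable.
\end{proof}

The second lemma is the Garsia--Rodemich--Rumsey inequality. Its vector-valued
form follows from the scalar one by applying functionals.

\begin{lemma}[\cite{GRR}]\label{lem:GRR}
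If $x:[0,T]\to X$ is continuous and $0<\beta<1$, then
\[
[x]_\beta^p\le C\int_0^T\!\!\int_0^t
\frac{\|x(t)-x(t-u)\|^p}{u^{2+\beta p}}\,du\,dt .
\]
\end{lemma}

\paragraph{\bf Stochastic integration}
We use the following part of \cite[Sections 3 and 5]{NVW07}.

\begin{proposition}[\cite{NVW07}]\label{prop:ito}
Let $X$ be a UMD space, and let $\Phi$ be a measurable adapted
$\calL(H,X)$-valued process with almost all paths in $\g(X)$. There is a unique
continuous adapted $X$-valued process $M=\int_0^\cdot\Phi\,dW_H$ such that
$\langle M,x^*\rangle=\int_0^\cdot\Phi^*x^*\,dW_H$ for all $x^*\in X^*$. The
random variable $I(\Phi):=M(T)$ satisfies
\[
\|I(\Phi)\|_{L^p(\Om;X)}\le C\|\Phi\|_{L^p(\Om;\g(X))}.
\]
\end{proposition}

Being bounded and linear, $I$ commutes with Bochner integrals of adapted
processes in $L^p(\Om;\g(X))$. Three further rules are inherited from the
scalar integral. One has $M(t)=I(\one_{(0,t)}\Phi)$. Bounded operators and
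$\F_0$-measurable scalar factors commute with $I$. Finally, $I$ is
\emph{local}: if $\Phi=0$ on $(0,T)\times\Om_0$ for an event $\Om_0$, then
$I(\Phi)=0$ almost surely on $\Om_0$.

\section{Deterministic convolutions}\label{sec:det}

Let $A$ generate an analytic $C_0$-semigroup $S$ on a Banach space $E$. Fix
$\kappa_0\ge1$ such that $e^{-\kappa_0u}S(u)$ is exponentially stable. For
$a\in\R$, the space $E_a$ carries the norm $\|(\kappa_0-A)^ax\|$. It is the
domain of $(\kappa_0-A)^a$ if $a\ge0$, and the completion of $E$ if $a<0$. Each
$E_a$ is isomorphic to $E$, and by \cite[Theorem 2.6.13]{Pazy},
\[
\|S(u)\|_{\calL(E_a,E_b)}\le Cu^{a-b}e^{\kappa_0u},\qquad u>0,\ a\le b .
\]

For a parameter $\kappa\ge2\kappa_0$ put
\[
S_\kappa(u):=e^{-\kappa u}S(u),\qquad
K(u):=-S_\kappa'(u)=(\kappa-A)S_\kappa(u).
\]
Then $\|K(u)\|_{\calL(E_a,E_b)}\le C(1+\kappa u)e^{-\kappa u/2}u^{a-b-1}$. It
follows that
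\begin{equation}\label{SK}
S_\kappa(s)=\int_s^\infty K(u)\,du,\qquad s>0,
\end{equation}
and, on substituting $u/\kappa$ for $u$, that
\begin{equation}\label{K}
\int_0^\infty\|K(u)\|_{\calL(E_a,E_b)}\,u^\beta\,du\le C\kappa^{b-a-\beta},
\qquad 0\le b-a<\beta .
\end{equation}
Functions on $[0,T]$ are extended by zero. For $t\in[0,T]$ we define
\[
\Delta_ux(t):=x(t)-x(t-u),\qquad
\calR x(t):=\int_0^\infty K(u)\Delta_ux(t)\,du .
\]

The next estimate is of a classical kind; compare \cite[Section 3]{PV}.

\begin{lemma}\label{lem:R}
Let $\lambda+\delta+\theta<\beta\le1$. If $x\in C^\beta([0,T];E_{-\theta})$ and
$x(0)=0$, then
\[
\|\calR x\|_{C^\lambda([0,T];E_\delta)}\le C\kappa^{-\e}[x]_\beta .
\]
\end{lemma}

\begin{proof}
The seminorm of $x$ on $(-\infty,T]$ is still $[x]_\beta$. Pairing the four
terms in two ways gives
\[
\|\Delta_ux(t)-\Delta_ux(s)\|\le2[x]_\beta\min\{u,|t-s|\}^\beta
\le2[x]_\beta\,u^{\beta-\lambda}|t-s|^\lambda .
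\]
Moreover $\Delta_ux(0)=0$. Now apply $K(u)$, integrate, and use \eqref{K}. For
$\lambda=0$, continuity follows by dominated convergence.
\end{proof}

The initial value is handled by the argument of Kalton and Weis for
differentiable functions; see \cite[Proposition 13.9]{Nee}.

\begin{lemma}\label{lem:init}
For all $x\in E_\eta$ we have
$\|w_tS_\kappa(\cdot)x\|_{\g(E_\eta)}\le C\|x\|_{E_\eta}$.
\end{lemma}

\begin{proof}
By \eqref{SK},
$w_tS_\kappa(\cdot)x=\int_0^\infty(w_t\one_{(0,u)})\otimes K(u)x\,du$. Since
$\|w_t\one_{(0,u)}\|_2\le Cu^{\frac12-\alpha}$, the claim follows from (G4) and
\eqref{K} with $a=b=\eta$.
\end{proof}

\begin{proposition}\label{prop:det}
Let $f\in L^\infty(0,T;E_{-\theta})$.
\begin{enumerate}
\item If $\lambda+\delta+\theta<1$, then
$\|S_\kappa*f\|_{C^\lambda([0,T];E_\delta)}\le C\kappa^{-\e}\|f\|_\infty$.
\item If $E$ has type $\tau$ and $\eta+\theta<\frac32-\frac1\tau$, then
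$\|w_t(S_\kappa*f)\|_{\g(E_\eta)}\le C\kappa^{-\e}\|f\|_\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N=\int_0^\cdot f(r)\,dr$. By \eqref{SK} and Fubini's theorem, which is
justified by \eqref{K} with $\beta=1$, we have $S_\kappa*f=\calR N$. Thus (1)
is Lemma \ref{lem:R} with $\beta=1$.

By (G4), (G1) and \eqref{K}, part (2) follows from
\begin{equation}\label{N}
\|w_t\Delta_uN\|_{\g(E_{-\theta})}\le Cu^{\frac32-\frac1\tau}\|f\|_\infty,
\qquad u>0 .
\end{equation}
Since $\Delta_uN=\Delta_TN$ for $u\ge T$, we may assume that $u\le T$. Put
$n=\lceil T/u\rceil\le2T/u$ and $g_r=w_t\one_{(r,r+u)}$. Then
\[
w_t\Delta_uN=\int_0^Tg_r\otimes f(r)\,dr
=\int_0^u\sum_{k=0}^{n-1}g_{r+ku}\otimes f(r+ku)\,dr .
\]
For fixed $r$ the functions $g_{r+ku}$ live on disjoint intervals. By (G2) and
H\"older's inequality, the sum has $\g$-norm at most
\[
C\|f\|_\infty\Big(\sum_{k=0}^{n-1}\|g_{r+ku}\|_2^\tau\Big)^{1/\tau}
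\le C\|f\|_\infty\,n^{\frac1\tau-\frac12}\|w_t\|_2
\le C\|f\|_\infty\,u^{\frac12-\frac1\tau}
\]
for almost every $r$. Integration over $(0,u)$ gives \eqref{N}.
\end{proof}

\section{Stochastic convolutions}\label{sec:stoch}

In this section $E$ is a UMD space and $X=E_{-\theta}$. We fix a measurable
adapted process $\Phi\in L^p(\Om;\g(X))$ and put $M=\int_0^\cdot\Phi\,dW_H$. We
write
\[
\nn\Phi\nn_p:=\Big(\int_0^T\E\|w_t\Phi\|_{\g(X)}^p\,dt\Big)^{1/p},\qquad
\nn\Phi\nn_\infty:=\sup_{0<t\le T}\|w_t\Phi\|_{L^p(\Om;\g(X))},
\]
so that $\nn\Phi\nn_p\le C\nn\Phi\nn_\infty$. Since
$\one_{(t-u,t)}\le u^\alpha w_t$ on $(0,T)$, (G1) gives
\begin{equation}\label{cut}
\|\one_{(t-u,t)}\Phi\|_{L^p(\Om;\g(X))}\le u^\alpha\|w_t\Phi\|_{L^p(\Om;\g(X))}.
\end{equation}

We need two bounds for the increments of $M$. The first is known; compare
\cite[Section 2]{CN} and \cite{PV2}.

\begin{lemma}\label{lem:M}
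If $0<\beta<\alpha-\frac1p$, then $\E[M]_\beta^p\le C\nn\Phi\nn_p^p$.
\end{lemma}

\begin{proof}
Proposition \ref{prop:ito} and \eqref{cut} give
$\E\|\Delta_uM(t)\|^p\le Cu^{\alpha p}\,\E\|w_t\Phi\|_{\g(X)}^p$. Insert this in
Lemma \ref{lem:GRR}, and note that $u^{(\alpha-\beta)p-2}$ is integrable on
$(0,T)$.
\end{proof}

The second bound is the main step of the proof.

\begin{lemma}\label{lem:key}
If $w_t\Phi\in L^p(\Om;\g(X))$, then $w_t\Delta_uM\in L^p(\Om;\g(X))$ for every
$u>0$, and
\[
\|w_t\Delta_uM\|_{L^p(\Om;\g(X))}\le Cu^\alpha\|w_t\Phi\|_{L^p(\Om;\g(X))}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: The change of time.} For $r\ge0$ let
$v(r)=\int_0^rw_t(s)^2\,ds$. Then $0\le v\le\ell:=T^{1-2\alpha}/(1-2\alpha)$,
and $v$ is a diffeomorphism from $(0,t)$ onto $(0,v(t))$. Define
$P:L^2(0,T)\to L^2(0,\ell)$ by
\[
(Ph)(v(s))=h(s)/w_t(s)\quad(0<s<t),\qquad Ph=0\ \text{ on }(v(t),\ell).
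\]
Changing variables shows that $\|P\|\le1$ and that
\begin{equation}\label{JP}
(JPh)(v(r))=\int_0^rw_t(s)h(s)\,ds,\qquad r\ge0 .
\end{equation}
For $0<r<t$, put $a=t-r$ and $b=\max\{a-u,0\}$. Since
$b^{1-2\alpha}\ge ba^{-2\alpha}$,
\begin{equation}\label{v}
(1-2\alpha)\big(v(r+u)-v(r)\big)=a^{1-2\alpha}-b^{1-2\alpha}
\le(a-b)a^{-2\alpha}\le u\,w_t(r)^2 .
\end{equation}
For $r\ge t$ we have $v(r+u)=v(r)$.

\emph{Step 2: The operator $Q$.} For $g\in C^\alpha[0,\ell]$ put
$\tilde g(r)=g(v(r+u))-g(v(r))$. By \eqref{v}, on $(0,T)$ we have
\[
|\tilde g|\le C[g]_\alpha u^\alpha w_t^{2\alpha}\le C[g]_\alpha u^\alpha w_t .
\]
The second inequality holds because $2\alpha<1$ and $w_t\ge T^{-\alpha}$ on
$(0,t)$. By (G1) and Proposition \ref{prop:ito}, the formula
$Qg:=I(\tilde g\Phi)$ therefore defines an operator from $C^\alpha[0,\ell]$ to
$L^p(\Om;X)$ with
\[
\|Q\|\le Cu^\alpha\|w_t\Phi\|_{L^p(\Om;\g(X))}.
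\]

\emph{Step 3: The product $QJP$.} Let $h\in L^2(0,T)$ and $g=JPh$. By
\eqref{JP},
\[
\tilde g(r)=\int_r^{r+u}w_t(s)h(s)\,ds
=\int_0^Th(s)w_t(s)\one_{(s-u,s)}(r)\,ds .
\]
As $hw_t$ is integrable,
$\tilde g\Phi=\int_0^Th(s)w_t(s)\one_{(s-u,s)}\Phi\,ds$ is a Bochner integral
in $L^p(\Om;\g(X))$. Applying $I$, we obtain
\[
QJPh=\int_0^Th(s)\,w_t(s)\Delta_uM(s)\,ds .
\]
By Lemma \ref{lem:J} and (G1), $QJP$ belongs to $\g(L^2(0,T),L^p(\Om;X))$, with
norm at most $C\|Q\|$. By (G3) it corresponds to an element of
$L^p(\Om;\g(L^2(0,T),X))$ of comparable norm. The last display, applied to a
countable dense set of functions $h$, shows that this element has the kernel
$w_t\Delta_uM$ almost surely.
\end{proof}

\begin{proposition}\label{prop:stoch}
Let $\eta+\theta<\alpha-\frac1p$ and $\nn\Phi\nn_p<\infty$. Then $\calR M$ is a
continuous adapted $E_\eta$-valued process with the following properties.
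\begin{enumerate}
\item If $\lambda+\delta+\theta<\alpha-\frac1p$, then
\[
\big(\E\|\calR M\|_{C^\lambda([0,T];E_\delta)}^p\big)^{1/p}
\le C\kappa^{-\e}\nn\Phi\nn_p .
\]
\item For every $t$ such that $w_t\Phi\in L^p(\Om;\g(X))$,
\[
\|w_t\calR M\|_{L^p(\Om;\g(E_\eta))}
\le C\kappa^{-\e}\|w_t\Phi\|_{L^p(\Om;\g(X))}.
\]
\item For the same $t$, the process $\one_{(0,t)}S_\kappa(t-\cdot)\Phi$ belongs
to $L^p(\Om;\g(E_\eta))$, and $S_\kappa\diamond\Phi(t)=\calR M(t)$ almost
surely.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), choose $\beta$ with $\lambda+\delta+\theta<\beta<\alpha-\frac1p$ and
combine Lemmas \ref{lem:R} and \ref{lem:M}. The case $\lambda=0$, $\delta=\eta$
shows that $\calR M$ is well defined and continuous. It is adapted because
$\calR M(t)$ involves $M$ only up to time $t$.

For (2), write $w_t\calR M=\int_0^\infty K(u)\,w_t\Delta_uM\,du$. Then use
(G4), (G1), Lemma \ref{lem:key}, and \eqref{K} with $\beta=\alpha$.

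For (3), observe that \eqref{SK} gives
\[
\one_{(0,t)}S_\kappa(t-\cdot)\Phi=\int_0^\infty K(u)\one_{(t-u,t)}\Phi\,du .
\]
By \eqref{cut}, \eqref{K} and (G4), this is a Bochner integral in
$L^p(\Om;\g(E_\eta))$. Apply $I$, which maps the integrand to
$K(u)\Delta_uM(t)$.
\end{proof}

\section{$L^2_\g$-Lipschitz functions}\label{sec:lip}

We recall the condition introduced in \cite{NVW08}, in the form of hypothesis
(A3) of that paper. For a finite Borel measure $\mu$ on $(0,T)$ let
\[
L^2_\g(\mu;E_\eta):=\g(L^2(\mu),E_\eta)\cap L^2(\mu;E_\eta),
\]
with the sum of the two norms. Let $B:[0,T]\times E_\eta\to\calL(H,X)$ be
measurable in the first variable and strongly continuous in the second. It is
\emph{$L^2_\g$-Lipschitz}, with constant $L$, if
\[
\|B(\cdot,\phi)-B(\cdot,\psi)\|_{\g(L^2(\mu;H),X)}
\le L\|\phi-\psi\|_{L^2_\g(\mu;E_\eta)}
\]
for all such $\mu$ and all $\phi,\psi\in L^2_\g(\mu;E_\eta)$.

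The linear growth condition of \cite{NVW08} bounds the norm of $B(\cdot,\phi)$
by a multiple of $1+\|\phi\|_{L^2_\g(\mu;E_\eta)}$. We need it only for
$\phi=0$ and $d\mu=w_t^2\,ds$. Thus for us \emph{linear growth} means the
weaker condition
\begin{equation}\label{growth}
\sup_{0<t\le T}\|w_tB(\cdot,0)\|_{\g(X)}<\infty
\qquad\text{for each }\alpha\in(0,\tfrac12).
\end{equation}

Since $\mu$ is arbitrary, a further weight can be inserted without changing the
constants.

\begin{lemma}\label{lem:lip}
Let $B$ be $L^2_\g$-Lipschitz and let $m:[0,T]\to[0,1]$ be a Borel function. If
$\phi,\psi\in C([0,T];E_\eta)$ and $w_tm\phi,\,w_tm\psi\in\g(E_\eta)$, then
\[
\|w_tm(B(\cdot,\phi)-B(\cdot,\psi))\|_{\g(X)}
\le C\big(\|w_tm(\phi-\psi)\|_{\g(E_\eta)}+\|m(\phi-\psi)\|_\infty\big),
\]
with $C$ independent of $m$.
\end{lemma}

\begin{proof}
Take $d\mu=(w_tm)^2\,ds$. Multiplication by $w_tm$ maps $L^2(\mu)$
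isometrically onto $L^2(\{w_tm>0\})$. Hence the $\g$-norm and the $L^2$-norm of
a function with respect to $\mu$ equal those of its product with $w_tm$ with
respect to Lebesgue measure. Finally, $\|w_t\|_2\le C$.
\end{proof}

\section{Stochastic evolution equations}\label{sec:see}

We consider \eqref{SCP} under the following hypotheses.
\begin{enumerate}
\item[(A1)] $E$ is a UMD space of type $\tau\in[1,2]$, and $A$ generates an
analytic $C_0$-semigroup on $E$. The numbers $\eta,\theta_F,\theta_B\ge0$
satisfy
\[
\eta+\theta_F<\tfrac32-\tfrac1\tau,\qquad \eta+\theta_B<\tfrac12 .
\]
\item[(A2)] $F:[0,T]\times\Om\times E_\eta\to E_{-\theta_F}$ is measurable and
adapted for each $x\in E_\eta$. It is Lipschitz in $x$, uniformly in
$(t,\omega)$, and $F(\cdot,\cdot,0)$ is bounded.
\item[(A3)] $B:[0,T]\times\Om\times E_\eta\to\calL(H,E_{-\theta_B})$ is
measurable and adapted for each $x\in E_\eta$. It is $L^2_\g$-Lipschitz and
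satisfies \eqref{growth}, both uniformly in $\omega$.
\item[(A4)] $u_0:\Om\to E_\eta$ is strongly $\F_0$-measurable.
\end{enumerate}
By continuity in $x$, the processes $F(\cdot,\phi)$ and $B(\cdot,\phi)$ are
measurable and adapted whenever $\phi$ is.

A \emph{mild solution} is a measurable adapted $E_\eta$-valued process $U$ such
that, for each $t$, almost surely
\[
S(t-\cdot)F(\cdot,U)\in L^1(0,t;E),\qquad
\one_{(0,t)}S(t-\cdot)B(\cdot,U)\in\g(E),
\]
and \eqref{mild} holds. We call a pair $(\alpha,p)$ \emph{admissible} if
\[
\eta+\theta_B+\tfrac1p<\alpha<\tfrac12 .
\]

For $q\in\{p,\infty\}$, let $V^p_{\alpha,q}$ be the space of continuous adapted
$E_\eta$-valued processes with
\[
\|\phi\|_{V^p_{\alpha,q}}:=\|\phi\|_{L^p(\Om;C([0,T];E_\eta))}+\nn\phi\nn_q<\infty,
\]
where $\nn\phi\nn_q$ is formed with $\g(E_\eta)$. Indistinguishable processes
are identified. The space $V^p_{\alpha,\infty}$ is complete. Indeed, a Cauchy
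sequence $(\phi_n)$ has a limit $\phi$ in $L^p(\Om;C([0,T];E_\eta))$. The
processes $w_t\phi_n$ converge in $L^p(\Om;\g(L^2(0,T),E_\eta))$, uniformly in
$t$, and testing on $h\in L^2(0,T)$ identifies the limit as $w_t\phi$.

Let $V^0_{\alpha,p}$ be the space of continuous adapted $E_\eta$-valued
processes with $\int_0^T\|w_t\phi\|_{\g(E_\eta)}^p\,dt<\infty$ almost surely.
Then $V^p_{\alpha,\infty}\subseteq V^p_{\alpha,p}\subseteq V^0_{\alpha,p}$.

We collect the convolution estimates for an admissible pair. Let $f$ and $\Phi$
be measurable and adapted, with $f$ taking values in $E_{-\theta_F}$ and with
$\Phi\in L^p(\Om;\g(E_{-\theta_B}))$. Suppose that, for $q=p$ or $q=\infty$,
\[
\|(f,\Phi)\|_q:=\big(\E\|f\|_{L^\infty(0,T;E_{-\theta_F})}^p\big)^{1/p}
+\nn\Phi\nn_q<\infty .
\]
Put $Z(f,\Phi):=S_\kappa*f+\calR\int_0^\cdot\Phi\,dW_H$. Since
$\eta+\theta_F<\frac32-\frac1\tau\le1$, Propositions \ref{prop:det} and
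\ref{prop:stoch} give
\begin{equation}\label{Z}
\|Z(f,\Phi)\|_{V^p_{\alpha,q}}\le C\kappa^{-\e}\|(f,\Phi)\|_q .
\end{equation}

\begin{theorem}[Existence and uniqueness]\label{thm:exist}
Assume {\rm(A1)--(A4)}. There is a process $U$ which, for every admissible pair
$(\alpha,p)$, is the unique mild solution of \eqref{SCP} in $V^0_{\alpha,p}$.
If $(\alpha,p)$ is admissible and $u_0\in L^p(\Om;E_\eta)$, then
$U\in V^p_{\alpha,\infty}$ and
\[
\|U\|_{V^p_{\alpha,\infty}}\le C(1+\|u_0\|_{L^p(\Om;E_\eta)}).
\]
\end{theorem}

The proof uses two familiar weights: the exponential weight of Bielecki
\cite{Bie}, and an $\F_0$-measurable factor that makes the initial value
integrable.

\begin{proof}
In Steps 1 and 2 we fix an admissible pair.

\emph{Step 1: Existence.} Let $\rho:\Om\to(0,1]$ be $\F_0$-measurable and such
that $\rho u_0\in L^p(\Om;E_\eta)$. The choice $\rho=(1+\|u_0\|_{E_\eta})^{-1}$
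is always possible. Put $m(t)=\rho e^{-\kappa t}$ and $V=V^p_{\alpha,\infty}$.
For $\phi\in V$ let
\[
f_\phi:=mF(\cdot,\phi/m),\qquad \Phi_\phi:=mB(\cdot,\phi/m).
\]
By (A2), \eqref{growth} and Lemma \ref{lem:lip}, applied pathwise,
\begin{equation}\label{data}
\|(f_0,\Phi_0)\|_\infty\le C,\qquad
\|(f_\phi-f_\psi,\Phi_\phi-\Phi_\psi)\|_\infty\le C\|\phi-\psi\|_V,
\end{equation}
with $C$ independent of $\kappa$ and $\rho$. Moreover,
$\Phi_\phi\in L^p(\Om;\g(E_{-\theta_B}))$ because $w_T\ge T^{-\alpha}$ on
$(0,T)$. By Lemma \ref{lem:init} and \eqref{Z}, the map
\[
\Lambda\phi:=S_\kappa(\cdot)\rho u_0+Z(f_\phi,\Phi_\phi)
\]
sends $V$ into itself and has Lipschitz constant at most $C\kappa^{-\e}$. Fix
$\kappa$, independently of $u_0$ and $\rho$, so that this is at most $\frac12$.
Then $\Lambda$ has a fixed point $\phi$, and
\begin{equation}\label{phi}
\|\phi\|_V\le2\|\Lambda0\|_V\le C(1+\|\rho u_0\|_{L^p(\Om;E_\eta)}).
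\end{equation}
By Proposition \ref{prop:stoch}(3), for every $t$ we have, almost surely,
\[
\phi(t)=S_\kappa(t)\rho u_0+S_\kappa*f_\phi(t)+S_\kappa\diamond\Phi_\phi(t).
\]
Divide by the $\F_0$-measurable factor $m(t)$, and use
$S_\kappa(t-s)m(s)=m(t)S(t-s)$. This shows that $U:=\phi/m$ is a mild solution.
By (G1), the process $\rho U=e^{\kappa\cdot}\phi$ lies in $V$ and has norm at
most $e^{\kappa T}\|\phi\|_V$. In particular, $U\in V^0_{\alpha,p}$.

\emph{Step 2: Uniqueness.} Let $U_1,U_2\in V^0_{\alpha,p}$ be mild solutions.
For a value of $\kappa$ to be chosen, put $D=e^{-\kappa\cdot}(U_1-U_2)$ and
\[
\xi(r):=\sup_{s\le r}\|D(s)\|_{E_\eta}
+\Big(\int_0^T\|w_t\one_{[0,r]}D\|_{\g(E_\eta)}^p\,dt\Big)^{1/p}.
\]
This process is adapted and starts at $0$. It is continuous by (G1) and
dominated convergence. Fix $0<T'<T$ and define the stopping time
\[
\sigma:=T'\wedge\inf\{r:\xi(r)\ge1\}.
\]
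Then $\xi(\sigma)\le1$. Now take $m=\one_{[0,\sigma]}e^{-\kappa\cdot}$, and put
\[
f:=m\big(F(\cdot,U_1)-F(\cdot,U_2)\big),\qquad
\Phi:=m\big(B(\cdot,U_1)-B(\cdot,U_2)\big).
\]
By (A2) and Lemma \ref{lem:lip}, applied for almost every $(t,\omega)$,
\[
\|(f,\Phi)\|_p\le C\|\xi(\sigma)\|_{L^p(\Om)}<\infty .
\]
In particular, $w_t\Phi\in L^p(\Om;\g(E_{-\theta_B}))$ for almost every $t$.
Since $\Phi$ vanishes after $T'$, choosing such a $t>T'$ shows that
$\Phi\in L^p(\Om;\g(E_{-\theta_B}))$. Thus $Z=Z(f,\Phi)$ is defined.

Subtract the two equations \eqref{mild} and multiply by $e^{-\kappa t}$. On the
event $\{t\le\sigma\}$, the resulting integrands on $(0,t)$ are
$S_\kappa(t-\cdot)f$ and $S_\kappa(t-\cdot)\Phi$. By locality and Proposition
\ref{prop:stoch}(3), for almost every $t$ we have $D(t)=Z(t)$ almost surely on
this event. Both processes are continuous, so almost surely $D=Z$ on
$[0,\sigma]$. Hence (G1) and \eqref{Z} yield
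\[
\|\xi(\sigma)\|_{L^p(\Om)}\le\|Z\|_{V^p_{\alpha,p}}
\le C\kappa^{-\e}\|\xi(\sigma)\|_{L^p(\Om)}.
\]
Choose $\kappa$ with $C\kappa^{-\e}<1$. Then $\xi(\sigma)=0$ almost surely.
This forces $\sigma=T'$ and $U_1=U_2$ on $[0,T']$. Now let $T'\uparrow T$.

\emph{Step 3: Conclusion.} If $(\alpha_1,p_1)$ and $(\alpha_2,p_2)$ are
admissible, then so is $(\alpha,p)=(\alpha_1\vee\alpha_2,p_1\vee p_2)$. By (G1)
and H\"older's inequality, $V^0_{\alpha,p}\subseteq V^0_{\alpha_i,p_i}$ for
$i=1,2$. Step 2 therefore shows that the solution from Step 1 depends neither
on the pair nor on $\rho$. If $u_0\in L^p(\Om;E_\eta)$, take $\rho=1$ and use
\eqref{phi}.
\end{proof}

\begin{theorem}[Regularity]\label{thm:reg}
Assume {\rm(A1)--(A4)}, and let $U$ be the solution from Theorem
\ref{thm:exist}. If
\[
\lambda+\delta<\min\{\tfrac12-\theta_B,\,1-\theta_F\},
\]
then $U-S(\cdot)u_0\in C^\lambda([0,T];E_\delta)$ almost surely. If in addition
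$\delta\ge\eta$, $\lambda+\delta<\frac12-\frac1p-\theta_B$ and
$u_0\in L^p(\Om;E_\eta)$, then
\[
\big(\E\|U-S(\cdot)u_0\|_{C^\lambda([0,T];E_\delta)}^p\big)^{1/p}
\le C(1+\|u_0\|_{L^p(\Om;E_\eta)}).
\]
\end{theorem}

\begin{proof}
Choose an admissible pair with $\lambda+\delta+\theta_B<\alpha-\frac1p$. For
the first assertion this is achieved by taking $p$ large and $\alpha$ close to
$\frac12$. For the second it can be done with the given $p$. In the notation of
Step 1 above,
\[
\rho\,(U-S(\cdot)u_0)=e^{\kappa\cdot}Z(f_\phi,\Phi_\phi).
\]
Propositions \ref{prop:det}(1) and \ref{prop:stoch}(1), together with
\eqref{data} and \eqref{phi}, give
\[
\big(\E\,\rho^p\|U-S(\cdot)u_0\|_{C^\lambda([0,T];E_\delta)}^p\big)^{1/p}
\le C(1+\|\rho u_0\|_{L^p(\Om;E_\eta)}).
\]
Take $\rho=(1+\|u_0\|_{E_\eta})^{-1}$ for the first assertion, and $\rho=1$ for
the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
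Hypotheses (A1)--(A4) hold with $\tau=1$ and $\theta_F=\theta_B=0$. Since
$V^p_{\alpha,\infty}\subseteq V^0_{\alpha,p}$, Theorem \ref{thm:exist} gives
(1). Theorem \ref{thm:reg} gives (2).
\end{proof}

\end{document}
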